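\documentclass[11pt]{article}
\usepackage[top=2.54cm,left=3cm,right=3cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bX}{\bm{X}}
\newcommand{\loo}{\mathcal{P}_{\mathrm{loo}}}
\newcommand{\Tint}{T_{\mathrm{int}}}
\newcommand{\Tgaf}{T_{\mathrm{Gaf}}}
\newcommand{\Tbin}{T_{\mathrm{Bin+}}}
\newcommand{\Tesp}{T_{\mathrm{ESP}}}
\newcommand{\Tlr}{T_{\mathrm{NPLR}}}
\newcommand{\Chat}{\widehat{C}}

\title{Nonparametric mean tests by interpolation:\\
Gaffke's conjecture without independence, and a smaller $p$-value}
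\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $p$-value for the hypothesis that nonnegative random variables
have means at most one. It is the value at zero of an interpolating polynomial
determined by the sample. An explicit dual certificate shows that it is valid,
at every sample size and level, under the leave-one-out null
$\E[X_i\mid\bX_{-i}]\le1$. The new $p$-value is pointwise no larger than the
minimum of the likelihood ratio and generalized binomial $p$-values of Zhu and
Duchi, the symmetric polynomial $p$-value of Ming et al., and Gaffke's
Dirichlet statistic. In particular Gaffke's conjecture, which Vlassis and Thomas
recently proved for independent data, holds under the leave-one-out null, and so
does Feige's $1/e$ inequality. The result is new for i.i.d.\ data as well: we
improve strictly on Gaffke's statistic at every sample containing a value in
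$(0,1)$ and a value above $1$. The gain over all of these statistics
simultaneously can be a factor of order $\sqrt n$. For two observations the
$p$-value is the smallest symmetric valid improvement of Gaffke's; for three or
more, our certificate yields a further refinement.
\end{abstract}

\section{Introduction}

Without a restriction on the underlying law, a sample carries no usable
information about its mean~\citep{BahadurSa56}. Nonnegativity is enough to make
lower confidence bounds possible, and after rescaling, such bounds amount to
tests of
\[
  H_0:\ \E X_i\le1\ \text{ for all } i
\]
from observations $X_1,\dots,X_n\ge0$. Following \citet{ZhuDu26} and
\citet{MingEtAl26a}, we ask for tests that are valid over the leave-one-out null
\begin{equation}\label{eq:null}
  \loo^n:=\bigl\{P\text{ on }\R_+^n:\ \E_P[X_i\mid\bX_{-i}]\le1
  \text{ a.s.\ for } i=1,\dots,n\bigr\},
\end{equation}
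where $\bX_{-i}$ omits the $i$th coordinate. This class contains all product
laws satisfying $H_0$. We call $T:\R_+^n\to[0,1]$ a \emph{valid $p$-value} for
$\loo^n$ if $P\{T(\bX)\le\alpha\}\le\alpha$ for all $P\in\loo^n$ and
$\alpha\in(0,1)$.

Throughout, we write
\[
  y_i:=x_i-1\ge-1,\qquad y_{\max}:=\max_i y_i,\qquad
  \Pi_{\bx}(t):=\prod_{i}(1+ty_i).
\]
Three statistics are known to be valid for $\loo^n$: the nonparametric
likelihood ratio, the elementary symmetric polynomial statistic, and the
generalized binomial statistic,
\begin{equation}\label{eq:old}
  \Tlr(\bx)=\frac1{\max_{0\le t\le1}\Pi_{\bx}(t)},\quad
  \Tesp(\bx)=\min_{0\le k\le n}\frac{\binom nk}{e_k(\bx)},\quad
  \Tbin(\bx)=\frac{\int_{-1/y_j}^0\Pi_{\bx_{-j}}(t)\,dt}
                  {\int_{-1/y_j}^1\Pi_{\bx_{-j}}(t)\,dt}.
\end{equation}
Here $e_k$ is the $k$th elementary symmetric polynomial, $y_j=y_{\max}$, and
$\Tbin=1$ if $y_{\max}\le0$. The strongest validity theorem of \citet{ZhuDu26}
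states that $\min\{\Tlr,\Tbin\}$ is also valid for $\loo^n$.

A fourth statistic, due to \citet{Gaffke05}, is
\begin{equation}\label{eq:gaffke}
  \Tgaf(\bx):=\P\Bigl\{\sum_{i=1}^n y_iE_i\le E_0\Bigr\},
\end{equation}
with $E_0,\dots,E_n$ independent standard exponentials. It is never larger than
$\Tesp$ or $\Tlr$, and it is incomparable with $\Tbin$. Its validity has been
known only for independent observations~\citep{VlassisTh26}. This leaves two
questions. Is $\Tgaf$ valid for $\loo^n$? Does one valid $p$-value improve on all
four statistics? We answer both affirmatively.

\subsection{A $p$-value defined by interpolation}

Split $\Pi_{\bx}$ according to whether an observation lies above or below $1$.
There is exactly one polynomial $B_{\bx}$ of degree at most $\deg\Pi_{\bx}$ such
that
\begin{equation}\label{eq:intro-def}
  \prod_{y_i>0}(1+ty_i)\ \text{ divides } B_{\bx},\qquad
  \prod_{y_i<0}(1+ty_i)\ \text{ divides } B_{\bx}',\qquad
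  B_{\bx}(1)=1.
\end{equation}
Each observation above $1$ thus prescribes a zero of $B_{\bx}$, and each
observation below $1$ prescribes a zero of its derivative. The
\emph{interpolation $p$-value} is
\[
  \Tint(\bx):=B_{\bx}(0).
\]

\subsection{Main results}

Our main result, Theorem~\ref{thm:valid}, is that \emph{$\Tint$ is a valid
$p$-value for $\loo^n$ for every $n$}. Theorem~\ref{thm:compare} then shows that
on all of $\R_+^n$,
\begin{equation}\label{eq:chain}
  \Tint\le\min\{\Tgaf,\Tbin\}\le\min\{\Tesp,\Tbin\}\le\min\{\Tlr,\Tbin\}.
\end{equation}
Every statistic in this chain is therefore valid for $\loo^n$. In particular
Gaffke's conjecture holds under~\eqref{eq:null}, and Feige's inequality extends
to this class (Corollary~\ref{cor:feige}).

The improvement is typically strict. We have $\Tint<\min\{\Tlr,\Tbin\}$ whenever
the sample has two distinct values above $1$ and a value below $1$. We have
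$\Tint<\Tgaf$ whenever it has a value above $1$ and a value in $(0,1)$. The
ratio $\min\{\Tgaf,\Tbin\}/\Tint$ can be of order $\sqrt n$
(Proposition~\ref{prop:gain}).

We also determine whether $\Tint$ can itself be improved. For $n=2$ it is the
smallest symmetric valid $p$-value below $\Tgaf$ (Proposition~\ref{prop:two}).
For $n\ge3$ it is not admissible, and Proposition~\ref{prop:sharp} gives an
explicit refinement. We do not obtain an explicit admissible $p$-value for
$n\ge3$.

\subsection{Related work}

\citet{WangZh03} conjectured the validity of $\Tlr$ for i.i.d.\ data.
\citet{MingEtAl26a} and \citet{ZhuDu26} proved it independently
under~\eqref{eq:null}. The former introduce $\Tesp$ and call variables
satisfying~\eqref{eq:null} \emph{co-valid e-variables}. The latter introduce
$\Tbin$ and the leave-one-out dual certificates that we use. Our multiplier
extends their multiplier for $\Tbin$, as we explain in
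Section~\ref{sec:discussion}.

\citet{VlassisTh26} proved Gaffke's conjecture for independent variables. They
reduce to products of two-point laws and dominate each product by measures on
chains. That reduction is unavailable under~\eqref{eq:null}, and the difference
matters: Section~\ref{sec:two} identifies a symmetric monotone $p$-value that is
valid under independence but not for $\loo^2$. Our proof does not use their
theorem, so it also gives a new proof of it. \citet{NieWe26} and
\citet{FuEtAl26} deduced Feige's conjecture~\citep{Feige06} from the theorem of
Vlassis and Thomas.

\citet{MingEtAl26b} prove that $\Tgaf\le\Tesp$, and point out that the validity
of $\Tgaf$ had not been established under co-validity. They also show that
$\Tgaf$ is inadmissible under independence. For $n=2$ they find its unique
admissible improvement. For $n\ge3$ they give an explicit improvement that lowers
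$\Tgaf$ to $1/40$ on one open set, together with a countable procedure that
completes a rule to an admissible one. Our statistic dominates their explicit
rule for $n\ge3$ (Section~\ref{sec:dominate}). Finally, the expression of
probabilities such as~\eqref{eq:gaffke} through polynomial interpolation is
classical in spline theory~\citep{CurrySc66}.

\subsection{Roadmap}

Section~\ref{sec:tools} records the two tools we need.
Section~\ref{sec:construct} constructs $\Tint$ within a monotone family of
statistics, and Section~\ref{sec:valid} proves its validity.
Section~\ref{sec:compare} compares it with existing statistics, and
Section~\ref{sec:optimal} treats optimality. The appendix contains one deferred
calculation.

\section{Dual certificates and zero counting}\label{sec:tools}

The first tool is the certificate lemma of \citet{ZhuDu26}. We need only a case
in which integrability is immediate.

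\begin{lemma}[Leave-one-out certificate]\label{lem:cert}
Let $\lambda:\R_+^{n-1}\to\R$ be Borel, with
$0\le\lambda(\bz)\le\int_0^1\Pi_{\bz}(t)\,dt$. Then
$F(\bx):=\alpha+\sum_i y_i\lambda(\bx_{-i})$ satisfies $\E_PF(\bX)\le\alpha$ for
every $P\in\loo^n$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, each factor $1+t(X_j-1)$ is nonnegative and has conditional
mean at most $1$ given the other coordinates. Removing the factors one at a time
gives $\E\,\Pi_{\bX_{-i}}(t)\le1$. Hence $\lambda(\bX_{-i})$ is integrable, and
conditioning on $\bX_{-i}$ gives
$\E[X_i\lambda(\bX_{-i})]\le\E\lambda(\bX_{-i})$.
\end{proof}

The second tool is Rolle's theorem. A polynomial of degree at most $-1$ is zero
by convention.

\begin{lemma}[Zero counting]\label{lem:rolle}
Let $a<0$ and $d\ge0$. Let $D,w,q$ be real polynomials with $D'=wq$ and $w>0$ on
$(a,1)$. Count zeros of $D$ in $[a,1]$ with multiplicity, except that an endpoint
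at which $w$ vanishes counts at most once.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\deg q\le d-1$ and $D\not\equiv0$, then $D$ has at most $d$ zeros in
$[a,1]$.
\item Suppose that $\deg q\le d$ and $D(1)=0$. Suppose also that $D$ is divisible
by a polynomial $H$ of degree $d$, with $H(0)=1$, whose zeros lie in $[a,0)$ and
are not zeros of $w$. If $D/H$ is positive at some point of $[a,1)$, then
$D(0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q\equiv0$, part (i) is trivial. Otherwise $N$ zeros of $D$, counted as above,
produce $N-1$ zeros of $q$. In part (ii), the zeros of $H$ and the point $1$ use
up the $d+1$ zeros that part (i) allows. So $D/H$ has no zero in $[a,1)$.
\end{proof}

\section{The interpolation $p$-value}\label{sec:construct}

Binary data suggest the definition. Suppose that $k\ge1$ observations equal
$b>1$ and the others equal $0$. Consider
\[
  B(t)=\P\Bigl\{\operatorname{Bin}\Bigl(n,\frac{1+t(b-1)}b\Bigr)\ge k\Bigr\},
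\]
so that $B(0)$ is the $p$-value of \citet{ClopperPe34}. This polynomial has a
$k$-fold zero at $-1/(b-1)$, its derivative has an $(n-k)$-fold zero at $1$, and
$B(1)=1$. These are the conditions~\eqref{eq:intro-def}.

For the proofs we allow an arbitrary dividing line between high and low
observations. For $u>0$ and a nonnegative vector $\bx$ of any length, let
\[
  H_{\bx,u}(t):=\prod_{y_i\ge u}(1+ty_i),\qquad
  L_{\bx,u}(t):=\prod_{y_i<u}(1+ty_i),\qquad d:=\deg H_{\bx,u}.
\]
The zeros $a_1\ge\dots\ge a_d$ of $H_{\bx,u}$ lie in $[-1/u,0)$, and
$L_{\bx,u}>0$ on $[-1/u,1)$.

\begin{lemma}[The interpolating polynomial]\label{lem:exist}
There is a unique polynomial $B=B_{\bx,u}$ such that
\begin{equation}\label{eq:def}
  H_{\bx,u}\text{ divides }B,\qquad
  B'=L_{\bx,u}\,q\ \text{ with }\deg q\le d-1,\qquad B(1)=1.
\end{equation}
Every polynomial satisfying the first two conditions is a multiple of $B$.
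Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $d=0$, then $B\equiv1$. If $d\ge1$, then
$q=\kappa\prod_{i=1}^{d-1}(t-s_i)$ with $\kappa>0$, where
$s_i\in(a_{i+1},a_i)$ if $a_{i+1}<a_i$ and $s_i=a_i$ otherwise. In both cases
$0<B(0)\le1$.
\item If $a\le-1/u$ and $L_{\bx,u}>0$ on $(a,1)$, then $B/H_{\bx,u}>0$ on
$[a,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second condition defines a space of dimension $d+1$, on which the other two
impose $d+1$ linear equations. A solution of the homogeneous system has $d+1$
zeros in $[-1/u,1]$, so it vanishes by Lemma~\ref{lem:rolle}(i). This proves
existence, uniqueness, and the claim about multiples.

For $d\ge1$, Rolle's theorem locates the $d-1$ zeros of $q$. Hence $B$ increases
strictly from $0$ to $1$ on $[a_1,1]$, which gives (i). By
Lemma~\ref{lem:rolle}(i), $B$ has no zeros in $[a,1]$ beyond those of
$H_{\bx,u}$. Since $B/H_{\bx,u}$ is positive at $1$, part (ii) follows.
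\end{proof}

Define
\[
  T_u(\bx):=B_{\bx,u}(0).
\]
This statistic is symmetric in $\bx$, is unchanged by appending ones to $\bx$,
and depends on $u$ only through the set $\{i:y_i\ge u\}$. It equals $1$ for
$u>y_{\max}$. If $u$ is at most every positive $y_i$, then~\eqref{eq:def}
is~\eqref{eq:intro-def}, so $T_u(\bx)=\Tint(\bx)$. If $u=y_j=y_{\max}>0$, then
$\int_{-1/u}^t\Pi_{\bx_{-j}}$ satisfies the first two conditions
in~\eqref{eq:def}, so
\begin{equation}\label{eq:bin}
  T_{y_{\max}}(\bx)=\Tbin(\bx).
\end{equation}

\begin{proposition}[Monotonicity]\label{prop:mono}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\bx\le\bx'$ coordinatewise, then $T_u(\bx)\ge T_u(\bx')$. The
inequality is strict if $\bx\ne\bx'$ and $H_{\bx',u}\not\equiv1$. In particular,
$\Tint$ is coordinatewise nonincreasing.
\item The map $u\mapsto T_u(\bx)$ is a nondecreasing, left-continuous step
function. Its jumps occur exactly at the positive values among $y_1,\dots,y_n$.
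\end{enumerate}
\end{proposition}

\begin{proof}
For (i), it suffices to raise one coordinate $y_i$ from $\eta$ to $\eta'>\eta$.
Splitting the move in two if necessary, we may assume that
\[
  \text{(a) } u\le\eta<\eta',\qquad\text{(b) } \eta<\eta'=u,
  \qquad\text{or}\qquad\text{(c) } \eta<\eta'<u.
\]
Let $H=H_{\bx_{-i},u}$, $L=L_{\bx_{-i},u}$, $d=\deg H$, and
$D=B_{\bx,u}-B_{\bx',u}$. In each case $H$ divides $D$, $D(1)=0$, and $D'=Lq$
with $\deg q\le d$. By Lemma~\ref{lem:rolle}(ii), to prove $D(0)>0$ we need only
find a point of $[-1/u,1)$ at which $D/H>0$.

In cases (a) and (b), take $t=-1/\eta'$, where $B_{\bx',u}/H$ vanishes. The
polynomial $B_{\bx,u}/H$ equals $(1+t\eta)B_{\bx,u}/H_{\bx,u}$ in case (a) and
$B_{\bx,u}/H_{\bx,u}$ in case (b). Both are positive at $t=-1/\eta'$ by
Lemma~\ref{lem:exist}(ii).

In case (c), $D\equiv0$ if $d=0$, so let $d\ge1$. By Lemma~\ref{lem:exist}(i),
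\[
  q(t)=\kappa(1+t\eta)\prod_{k<d}(t-s_k)-\kappa'(1+t\eta')\prod_{k<d}(t-s_k'),
\]
with $\kappa,\kappa'>0$ and $s_k,s_k'\in[-1/u,0)$. Note that $1+\eta's>0$ for
every $s\in[-1/u,1)$. The polynomial $\tilde q(v):=(-v)^dq(-1/v)$ therefore
satisfies
\[
  \tilde q(\eta')=\kappa(\eta-\eta')\prod_{k<d}(1+\eta's_k)<0.
\]
So $q\not\equiv0$, and Rolle's theorem gives
$q=\gamma\prod_{k\le d}(t-\sigma_k)$ with all $\sigma_k\in[-1/u,1)$. Then
$\tilde q(\eta')=\gamma\prod_{k\le d}(1+\eta'\sigma_k)$, so $\gamma<0$. Thus
$D'<0$ just to the left of $1$, and $D/H>0$ there.

For (ii), let $u>0$ occur $m\ge1$ times among the $y_i$. Choose $u'>u$ with no
$y_i$ in $(u,u')$, and put $H=H_{\bx,u'}$ and $D=B_{\bx,u'}-B_{\bx,u}$. Then $H$
divides $D$ and $D(1)=0$. Since $B_{\bx,u}$ has an $m$-fold zero at $-1/u$, we
have $D'=wq$ with $w=L_{\bx,u}(1+tu)^{m-1}$ and $\deg q\le\deg H$. At $t=-1/u$
we have $D/H=B_{\bx,u'}/H$, which is positive by Lemma~\ref{lem:exist}(ii).
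Lemma~\ref{lem:rolle}(ii) gives $T_{u'}(\bx)>T_u(\bx)$.
\end{proof}

\section{Certifying the interpolation $p$-value}\label{sec:valid}

\begin{theorem}[Validity of the interpolation $p$-value]\label{thm:valid}
For every $n\ge1$, the statistic $\Tint$ is a valid $p$-value for $\loo^n$.
\end{theorem}

Fix $\alpha\in(0,1)$. We construct a multiplier $\lambda_\alpha$, prove two
lemmas about the polynomials that define it, and then verify the certificate
inequality.

\subsection{The multiplier}

Given $\bz\in\R_+^{n-1}$ and $u>0$, fill in the missing observation with $1+u$
and consider $B_{(\bz,1+u),u}$. Its prescribed zeros are the zeros
$a_1\ge\dots\ge a_d$ of $H_{\bz,u}$ together with $a_{d+1}=-1/u$. By
Lemma~\ref{lem:exist}(i), it has a positive multiple $C_{\bz,u}$ satisfying
\begin{equation}\label{eq:C}
  C_{\bz,u}'=\Pi_{\bz}\,\chi_{\bz,u},\qquad
  \chi_{\bz,u}(t):=\prod_{i:\,a_i>-1/u}\frac{t-s_i}{t-a_i}.
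\end{equation}
Indices with $a_i=-1/u$ are omitted because $s_i=a_i$ for them. The remaining
indices satisfy $-1/u<s_i\le a_i<0$, so
\begin{equation}\label{eq:chi}
  0<\chi_{\bz,u}(t)\le1\ \text{ for } t\le-1/u,\qquad
  \chi_{\bz,u}(t)\ge1\ \text{ for } t\ge1.
\end{equation}

Define a linear functional on polynomials by $\Lambda(f):=\alpha f(1)-f(0)$. Then
\begin{equation}\label{eq:sign}
  \Lambda(C_{\bz,u})=C_{\bz,u}(1)\,\bigl(\alpha-T_u(\bz,1+u)\bigr),
  \qquad C_{\bz,u}(1)>0.
\end{equation}
Our multiplier is
\begin{equation}\label{eq:lambda}
  \lambda_\alpha(\bz):=\alpha\int_0^1\Pi_{\bz}(t)\,dt-g_\alpha(\bz),\qquad
  g_\alpha(\bz):=\max\Bigl\{0,\ \inf_{u>0}\Lambda(C_{\bz,u})\Bigr\}.
\end{equation}

We check that Lemma~\ref{lem:cert} applies. For large $u$ we have
$C_{\bz,u}(t)=\int_{-1/u}^t\Pi_{\bz}$, and hence
$\Lambda(C_{\bz,u})\le\alpha\int_0^1\Pi_{\bz}$. So
$0\le\lambda_\alpha\le\alpha\int_0^1\Pi_{\bz}$. The coefficients of $C_{\bz,u}$
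are rational functions of $(\bz,u)$ on each region where the set
$\{i:z_i-1\ge u\}$ is constant. They are therefore Borel, and left-continuous in
$u$. The infimum may thus be taken over rational $u$, and $\lambda_\alpha$ is
Borel.

Since $\Pi_{\bx}'=\sum_iy_i\Pi_{\bx_{-i}}$, the associated dual function is
\begin{equation}\label{eq:F}
  F_\alpha(\bx):=\alpha+\sum_{i}y_i\lambda_\alpha(\bx_{-i})
  =\alpha\prod_ix_i-\sum_iy_i\,g_\alpha(\bx_{-i}).
\end{equation}
To bound $F_\alpha$ from below, we need upper bounds on $g_\alpha(\bx_{-i})$ when
$y_i>0$ and lower bounds when $y_i<0$.

\subsection{A decomposition and a common minimizer}

Fix $\bx\in\R_+^n$. For an index $l$ with $y_l\le u$, renormalize
$C_{\bx_{-l},u}$ at the zero of the deleted factor:
\[
  \Chat_{l,u}:=\frac{C_{\bx_{-l},u}}{\chi_{\bx_{-l},u}(-1/y_l)}.
\]
When $y_l=0$ we take the denominator to be $1$. By~\eqref{eq:chi}, the
denominator lies in $(0,1]$ if $y_l>0$ and is at least $1$ if $y_l<0$.

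\begin{lemma}[Decomposition]\label{lem:decomp}
If $u>0$ is one of $y_1,\dots,y_n$, then
\[
  \Pi_{\bx}=\sum_{l:\,y_l\le u}y_l\,\Chat_{l,u}.
\]
\end{lemma}

\begin{proof}
Write $\Pi_{\bx}=Sw$, where $S=\prod_{y_i>u}(1+ty_i)$ and
$w=\prod_{y_i\le u}(1+ty_i)$, and let $e=\deg S$. For $y_l\le u$ with $y_l\ne0$,
put
\[
  q_l:=\frac{S\,\chi_{\bx_{-l},u}}{\chi_{\bx_{-l},u}(-1/y_l)}.
\]
This is a polynomial of degree $e$ that agrees with $S$ at $-1/y_l$, and
$\Chat_{l,u}'=wq_l/(1+ty_l)$. The difference $D$ of the two sides of the claimed
identity therefore satisfies
\[
  D'=w\biggl[S'+\sum_{l:\,y_l\le u,\ y_l\ne0}y_l\,\frac{S-q_l}{1+ty_l}\biggr],
\]
and the bracket is a polynomial of degree at most $e-1$. Both $\Pi_{\bx}$ and
each $\Chat_{l,u}$ are divisible by $(1+tu)S$. So $D$ has $e$ zeros in
$(-1/u,0)$ and another at $-1/u$. Lemma~\ref{lem:rolle}(i) gives $D\equiv0$.
\end{proof}

When $\Tint(\bx)\le\alpha$, define
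\[
  u^\star:=\max\{u>0:T_u(\bx)\le\alpha\}.
\]
By Proposition~\ref{prop:mono}(ii), this maximum exists and is one of the $y_i$.
The next lemma says that, after renormalization, this single threshold is optimal
for every deleted observation that is at most $1$.

\begin{lemma}[Common minimizer]\label{lem:min}
Suppose that $\Tint(\bx)\le\alpha$ and $y_j\le0$. Then
$u\mapsto\Lambda(\Chat_{j,u})$ attains its minimum over $(0,\infty)$ at
$u^\star$.
\end{lemma}

\begin{proof}
Take $0<u<u'$ with no $y_i$ in $(u,u')$. Put $\bz=\bx_{-j}$,
$H=H_{\bz,u'}=H_{\bx,u'}$, $d=\deg H$, and $D=\Chat_{j,u}-\Chat_{j,u'}$. We claim
that
\begin{equation}\label{eq:step}
  D=\gamma B_{\bx,u'}\qquad\text{for some }\gamma>0.
\end{equation}

Both $\Chat_{j,u}$ and $\Chat_{j,u'}$ are divisible by $H$. By~\eqref{eq:C}, the
derivative of each is $L_{\bz,u'}$ times a polynomial of degree $d$. If $y_j<0$,
these two polynomials both agree with $H$ at $-1/y_j$. If $y_j=0$, they have the
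same leading coefficient as $H$. In either case $D'$ equals
$L_{\bz,u'}(1+ty_j)=L_{\bx,u'}$ times a polynomial of degree at most $d-1$.
Lemma~\ref{lem:exist} now gives $D=\gamma B_{\bx,u'}$ for some $\gamma\in\R$.

To find the sign of $\gamma$, divide by $H$ and evaluate at $a=-1/u$. The
polynomials $L_{\bz,u'}$ and $L_{\bx,u'}$ are positive on $(a,1)$, so
Lemma~\ref{lem:exist}(ii) applies on $[a,1]$ to both $B_{(\bz,1+u'),u'}$ and
$B_{\bx,u'}$. It shows that at $a$, the polynomial $\Chat_{j,u'}/H$ has the sign
of $1+au'<0$, while $B_{\bx,u'}/H>0$. Also $\Chat_{j,u}/H$ vanishes at $a$. Hence
$\gamma>0$, proving~\eqref{eq:step}.

Applying $\Lambda$ to~\eqref{eq:step} gives
\[
  \Lambda(\Chat_{j,u})-\Lambda(\Chat_{j,u'})=\gamma\bigl(\alpha-T_{u'}(\bx)\bigr).
\]
The right side is nonnegative if $u'\le u^\star$ and negative if $u'>u^\star$.
Thus $\Lambda(\Chat_{j,u})$ is nonincreasing on $(0,u^\star]$ and increasing on
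$[u^\star,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}

By Lemma~\ref{lem:cert}, it suffices to show that
\begin{equation}\label{eq:goal}
  F_\alpha(\bx)\ge\one\{\Tint(\bx)\le\alpha\}\qquad\text{for all }\bx\in\R_+^n.
\end{equation}
If $y_i>0$, then $(\bx_{-i},1+y_i)$ is a rearrangement of $\bx$. Taking $u=y_i$
in~\eqref{eq:sign} therefore shows that
\begin{equation}\label{eq:vanish}
  y_i>0\ \text{ and }\ T_{y_i}(\bx)>\alpha
  \quad\Longrightarrow\quad g_\alpha(\bx_{-i})=0.
\end{equation}

Suppose first that $\Tint(\bx)>\alpha$. By Proposition~\ref{prop:mono}(ii), the
implication~\eqref{eq:vanish} applies to every $i$ with $y_i>0$. The remaining
terms in~\eqref{eq:F} are nonnegative, so $F_\alpha(\bx)\ge0$.

Now suppose that $\Tint(\bx)\le\alpha$, and write $u=u^\star$. For $y_i>u$,
\eqref{eq:vanish} gives $g_\alpha(\bx_{-i})=0$. For $y_l\le u$,
Proposition~\ref{prop:mono}(i) gives $T_u(\bx_{-l},1+u)\le T_u(\bx)\le\alpha$, so
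$\Lambda(C_{\bx_{-l},u})\ge0$ by~\eqref{eq:sign}. We claim that
\begin{equation}\label{eq:termwise}
  y_l\,g_\alpha(\bx_{-l})\le y_l\,\Lambda(\Chat_{l,u})
  \qquad\text{whenever } y_l\le u.
\end{equation}
This is trivial if $y_l=0$. If $y_l>0$, the normalizing constant lies in $(0,1]$,
so
\[
  g_\alpha(\bx_{-l})\le\Lambda(C_{\bx_{-l},u})\le\Lambda(\Chat_{l,u}).
\]
If $y_l<0$, Lemma~\ref{lem:min} gives
$\Lambda(\Chat_{l,v})\ge\Lambda(\Chat_{l,u})\ge0$ for every $v>0$. The
normalizing constants are now at least $1$, so
\[
  \Lambda(C_{\bx_{-l},v})\ge\Lambda(\Chat_{l,v})\ge\Lambda(\Chat_{l,u}).
\]
Taking the infimum over $v$ gives $g_\alpha(\bx_{-l})\ge\Lambda(\Chat_{l,u})$,
which proves~\eqref{eq:termwise}.

Summing~\eqref{eq:termwise} and using Lemma~\ref{lem:decomp}, we obtain
\[
  \sum_iy_i\,g_\alpha(\bx_{-i})
  \le\Lambda\Bigl(\sum_{l:\,y_l\le u}y_l\Chat_{l,u}\Bigr)
  =\Lambda(\Pi_{\bx})=\alpha\prod_ix_i-1.
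\]
By~\eqref{eq:F}, $F_\alpha(\bx)\ge1$. This proves~\eqref{eq:goal}. \qed

\section{Comparison with existing statistics}\label{sec:compare}

\subsection{Pointwise domination}\label{sec:dominate}

For $\bx=(3,2,\frac12)$, the polynomial $B_{\bx}$ vanishes at $-\frac12$ and
$-1$, and $B_{\bx}'$ is proportional to $(t+\frac{25}{33})(1-\frac t2)$. Direct
calculation gives
\[
  \Tint=\tfrac{37}{156}\approx0.237,\quad
  \Tgaf=\tfrac4{15}\approx0.267,\quad
  \Tbin=\tfrac5{18}\approx0.278,\quad
  \Tesp=\Tlr=\tfrac13.
\]
The new statistic is the smallest in general.

\begin{theorem}[Domination]\label{thm:compare}
The inequalities~\eqref{eq:chain} hold on $\R_+^n$, and every statistic in them
is a valid $p$-value for $\loo^n$. So is $\Tgaf$. If $y_{\max}>0$, then
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\Tint(\bx)<\Tbin(\bx)$ if and only if $\bx$ has two distinct values above
$1$;
\item $\Tint(\bx)<\Tgaf(\bx)$ if and only if $\bx$ has a value in $(0,1)$;
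\item $\Tint(\bx)<\Tlr(\bx)$ if $\bx$ has a value below $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $y_{\max}\le0$, all the statistics equal $1$, so assume $y_{\max}>0$.
Equation~\eqref{eq:bin} and Proposition~\ref{prop:mono}(ii) give
$\Tint\le\Tbin$ and part (i).

We next show that $\Tgaf(\bx)=\Tint(\tilde\bx)$ for some $\tilde\bx\le\bx$.
Discard the coordinates equal to $1$, which affect neither statistic. Label the
rest so that $y_1\le\dots\le y_m<0<y_{m+1},\dots,y_n$. Set $y_0=-1$ and
$b_j=-1/y_j$ for $0\le j\le m$, so that $1=b_0\le b_1\le\dots\le b_m$. Let $G$ be
the Hermite interpolant of degree at most $n$ such that
\[
  \prod_{i>m}(1+ty_i)\ \text{ divides } G,\qquad
  \prod_{j=0}^m(t-b_j)\ \text{ divides } 1-G.
\]
We claim that $\Tgaf(\bx)=G(0)$. Both sides are continuous in the $y_i$ while
their signs are fixed, so we may assume that $y_0,\dots,y_n$ are distinct.
Partial fractions give
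\[
  \prod_{l=0}^n\frac1{1+sy_l}=\sum_{l=0}^n\frac{\omega_l}{1+sy_l},\qquad
  \omega_l:=\prod_{i\ne l}\frac1{1-y_i/y_l}.
\]
Comparing characteristic functions, the law of $\sum_{l=0}^ny_lE_l$ is the signed
mixture of the laws of $y_lE_l$ with weights $\omega_l$. Hence
$\Tgaf(\bx)=\sum_{j=0}^m\omega_j$. The number $\omega_l$ is also the value at $0$
of the Lagrange basis polynomial for the node $-1/y_l$, and the claim follows.

By Rolle's theorem, $G'$ has zeros $\tilde b_1,\dots,\tilde b_m$, counted with
multiplicity, with $\tilde b_j\in(b_{j-1},b_j)$ if $b_{j-1}<b_j$ and
$\tilde b_j=b_j$ otherwise. Let $\tilde x_j=1-1/\tilde b_j\in[0,x_j]$ for
$j\le m$, and let $\tilde x_i=x_i$ for $i>m$. Then $G$
satisfies~\eqref{eq:intro-def} for $\tilde\bx$, so Proposition~\ref{prop:mono}(i)
gives
\[
  \Tgaf(\bx)=\Tint(\tilde\bx)\ge\Tint(\bx).
\]
Equality holds exactly when $\tilde\bx=\bx$, that is, when every $b_j$ equals
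$1$. This proves (ii).

The inequalities $\Tgaf\le\Tesp\le\Tlr$ hold on $\R_+^n$ by
\citep[Section~2.3]{MingEtAl26b}, which completes~\eqref{eq:chain}. For (iii),
let $Z=\sum_{i\ge1}y_iE_i$. For every $t\in[0,1]$,
\[
  \Tgaf(\bx)=\E\min\{1,e^{-Z}\}\le\E e^{-tZ}=1/\Pi_{\bx}(t),
\]
with strict inequality when $Z$ takes both signs with positive probability.
Finally, any statistic at least $\Tint$ is valid by Theorem~\ref{thm:valid}.
\end{proof}

The explicit improvement of $\Tgaf$ in \citep[Section~3.2]{MingEtAl26b} for
$n\ge3$ caps it at $1/40$ on vectors that dominate a permutation of
$(a_n,1,\dots,1,56)$, where $a_n=\frac{163}{273}-\frac1{80(n-2)}>0.58$. Since
$\Tint(0.58,56)=\Tbin(0.58,56)<0.023$, monotonicity shows that $\Tint$ dominates
this rule as well.

No constant factor bounds the gain over the best of the earlier statistics. We
prove the following in Appendix~\ref{app:gain}.

\begin{proposition}\label{prop:gain}
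For every even $n\ge4$,
\[
  \sup_{\bx\in\R_+^n}\frac{\min\{\Tgaf(\bx),\Tbin(\bx)\}}{\Tint(\bx)}
  \ge\sqrt{\frac{\pi n}{32}}.
\]
\end{proposition}

\subsection{Feige's inequality under the leave-one-out null}

The deduction of Feige's conjecture from Gaffke's in \citep{NieWe26,FuEtAl26}
uses independence only through the validity of $\Tgaf$. We repeat it here.

\begin{corollary}\label{cor:feige}
For every $P\in\loo^n$,
\[
  P\Bigl\{\sum_{i=1}^nX_i<n+1\Bigr\}\ge\Bigl(\frac n{n+1}\Bigr)^n>\frac1e .
\]
The first inequality is an equality for i.i.d.\ mean-one variables on
$\{0,n+1\}$.
\end{corollary}

\begin{proof}
The vector with coordinates $V_i=E_i/\sum_{l=0}^nE_l$, $1\le i\le n$, is uniform
on a simplex whose centroid has all coordinates $1/(n+1)$, and
$\Tgaf(\bx)=\P\{\sum_ix_iV_i\le1\}$. By the theorem of \citet{Grunbaum60}, a
closed half-space containing the centroid of an $n$-dimensional convex body
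contains at least the fraction $(n/(n+1))^n$ of its volume. So
$\sum_ix_i\ge n+1$ implies $\Tgaf(\bx)\le1-(n/(n+1))^n$. Now apply
Theorem~\ref{thm:compare}.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Asymptotic power}

The new statistic inherits both asymptotic optimality properties of $\Tbin$.
Write $d_{\mathrm{hel}}$ for the Hellinger distance, $\Phi$ for the standard
normal distribution function, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

\begin{corollary}\label{cor:power}
Let $\alpha\in(0,1)$, and consider laws on $\R_+$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $n\inf\{d_{\mathrm{hel}}^2(Q_n,P):\E_PX\le1\}\to\infty$, then
$Q_n^n\{\Tint\le\alpha\}\to1$.
\item Let $(Q_\theta)$ be differentiable in quadratic mean at $0$ with score
$\dot\ell$. Suppose that $Q_0$ has mean $1$ and variance
$\sigma^2\in(0,\infty)$, and that $\theta\mapsto\E_\theta X$ has derivative
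$\dot\mu=\E_0[X\dot\ell(X)]>0$ at $0$. Then for $h>0$,
\[
  Q_{h/\sqrt n}^n\{\Tint\le\alpha\}\to1-\Phi(z_{1-\alpha}-h\dot\mu/\sigma).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
\citet[Section~6]{ZhuDu26} prove both limits for $\Tbin$. They also prove that
the limit in (ii) bounds the asymptotic power of every level-$\alpha$ test of the
i.i.d.\ null. Since $\Tint$ is valid and $\Tint\le\Tbin$, both claims follow.
\end{proof}

\subsection{Two observations}\label{sec:two}

For $n=2$, the statistic $\Tint$ equals $1/(x_1x_2)$ when both coordinates are at
least $1$, and equals $\Tbin$ otherwise. It therefore coincides with
$\min\{\Tlr,\Tbin\}$. No further improvement is possible in this case.

\begin{proposition}\label{prop:two}
If $S$ is a symmetric valid $p$-value for $\loo^2$ with $S\le\Tgaf$, then
$S\ge\Tint$.
\end{proposition}

\begin{proof}
If both coordinates of $\bx$ are at least $1$, the product of the mean-one laws
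on $\{0,x_i\}$ gives $\bx$ mass $\Tint(\bx)$. If both are at most $1$, the point
mass at $\bx$ does. In these cases validity forces $S(\bx)\ge\Tint(\bx)$.

Now let $\bx=(1+y,1-c)$ with $y>0$ and $0<c\le1$. Then
\[
  \Tint(\bx)=\frac\ell{\ell+r}>\frac1{1+y},\qquad
  \ell:=\frac1y+\frac c{2y^2},\quad r:=1-\frac c2.
\]
Suppose that $S(\bx)<\Tint(\bx)$. Choose $\alpha$ with
$\max\{S(\bx),1/(1+y)\}\le\alpha<\Tint(\bx)$, and define $v>0$ by
$(v/(1+v))^2=1-\alpha$. In the coordinates $(y_1,y_2)$, place mass proportional
to $1/|y_1y_2|$ on each of
\[
  (y,y),\ (y,-c),\ (-1,-c),\ (-1,v),\ (v,v),\ (v,-1),\ (-c,-1),\ (-c,y),
\]
adding the masses if points coincide. Cyclically consecutive points agree in one
coordinate and have opposite signs in the other, and the two coordinates
alternate in these roles. Both conditional means are therefore exactly $1$, so
the law belongs to $\loo^2$.

We have $S\le\alpha$ at $(y,-c)$ and $(-c,y)$ by symmetry. The same holds at
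$(y,y)$, $(v,v)$, $(v,-1)$ and $(-1,v)$, because $\Tgaf\le\alpha$ there. Validity
thus requires
\[
  (1-\alpha)\Bigl(\frac1{y^2}+\frac2{cy}+\frac2v+\frac1{v^2}\Bigr)
  \le\frac{2\alpha}c.
\]
Since $(1-\alpha)(2/v+1/v^2)=\alpha$, this says that $(1-\alpha)\ell\le\alpha r$.
That contradicts $\alpha<\Tint(\bx)$.
\end{proof}

The admissible rule of \citet{MingEtAl26b} for two \emph{independent}
observations is symmetric, monotone, and at most $\Tgaf$. At $(2,\frac12)$ it
equals $(\sqrt5-1)/2$, which is less than $\Tint(2,\frac12)=5/8$. By
Proposition~\ref{prop:two}, it is not valid for $\loo^2$.

\subsection{Three or more observations}

For larger $n$, the certificate has some slack, which we can use. Define
\[
  G_\alpha(\bx):=\alpha\prod_ix_i+\sum_{j:\,x_j<1}(1-x_j)\,g_\alpha(\bx_{-j}),
  \qquad
  T^\sharp(\bx):=\inf\{\alpha\in(0,1):G_\alpha(\bx)\ge1\},
\]
with $\inf\varnothing=1$.

\begin{proposition}\label{prop:sharp}
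The test that rejects with probability $\min\{1,G_\alpha(\bx)\}$ has level
$\alpha$ over $\loo^n$, and it rejects surely when $\Tint(\bx)\le\alpha$. The
statistic $T^\sharp$ is a valid $p$-value for $\loo^n$ with $T^\sharp\le\Tint$.
For every $n\ge3$, the last inequality is strict at some point.
\end{proposition}

\begin{proof}
If $\Tint(\bx)>\alpha$, then $G_\alpha(\bx)=F_\alpha(\bx)$
by~\eqref{eq:vanish}. Otherwise $G_\alpha(\bx)\ge F_\alpha(\bx)\ge1$. Hence
\[
  \one\{\Tint\le\alpha\}\le\min\{1,G_\alpha\}\le F_\alpha.
\]
This proves the first claim and shows that $T^\sharp\le\Tint$.
By~\eqref{eq:sign}, $G_\alpha$ is nondecreasing in $\alpha$. So
$P\{T^\sharp\le\alpha\}\le P\{G_\beta\ge1\}\le\beta$ for every
$\beta\in(\alpha,1)$, and $T^\sharp$ is valid.

For strictness, take $\bx=(3,2,0)$, where $\Tint(\bx)=13/36$ and
$G_\alpha(\bx)=g_\alpha(3,2)$. We have $T_2(3,2,1)=1/5$. For $\alpha\ge1/5$,
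Lemma~\ref{lem:min}, applied to the vector $(3,2,1)$ with $j=3$, shows that the
infimum defining $g_\alpha(3,2)$ is attained at $u=2$. There
$C_{(3,2),2}(t)=\int_{-1/2}^t(1+2s)(1+s)\,ds$, which gives
$g_\alpha(3,2)=(81\alpha-5)/24$. Thus $T^\sharp(\bx)\le29/81<13/36$. Appending
ones to $\bx$ changes neither statistic.
\end{proof}

On $[1,\infty)^n$ this test rejects with probability
$\min\{1,\alpha\prod_ix_i\}$. It therefore also dominates the randomized version
of Gaffke's test that \citet{MingEtAl26b} justify under independence.

\section{Discussion and Conclusion}\label{sec:discussion}

The binomial tail is characterized by the zeros of a polynomial and of its
derivative. Moving those zeros to the locations given by an arbitrary nonnegative
sample produces a $p$-value that is valid under the leave-one-out null and
improves on both Gaffke's statistic and the generalized binomial statistic.

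\paragraph{The role of the threshold.}
Restricting the infimum in~\eqref{eq:lambda} to the single value
$u=\max_iz_i-1$, when this is positive, gives
\[
  \min\Bigl\{\alpha\int_0^1\Pi_{\bz},\ (1-\alpha)\int_{-1/u}^0\Pi_{\bz}\Bigr\},
\]
which is the multiplier of \citet{ZhuDu26} for $\Tbin$. Allowing every threshold
is what lets the certificate use all the observations above $1$ as interpolation
nodes.

\paragraph{Computation.}
Evaluating $\Tint$ requires solving a linear system with one more unknown than
there are observations above $1$. This takes $O(n^3)$ arithmetic operations, and
we have not studied its floating-point stability. For large samples one may use
$\min\{\Tgaf,\Tbin\}$, or $T_u$ with $u$ chosen from the data so that few
observations count as high. Both are at least $\Tint$, so neither needs a
correction for selection.

\paragraph{What remains open.}
We do not know an explicit admissible $p$-value below $\Tint$ for $n\ge3$, and we
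do not claim that $T^\sharp$ is one. Nor do we treat the null that bounds only the
average of the means, under which $\Tesp$ remains valid~\citep{MingEtAl26a}.

\appendix

\section{Proof of Proposition~\ref{prop:gain}}\label{app:gain}

Let $n=2k$ and fix $\varepsilon\in(0,1)$. Take $y_1=M$,
$y_2=\dots=y_k=\varepsilon M$, and $y_{k+1}=\dots=y_n=-\frac12$. We let
$M\to\infty$. Write
\[
  Y:=\prod_{i\le k}y_i,\qquad
  I:=\int_0^1t^{k-1}(1-t/2)^k\,dt,\qquad
  \beta:=\P\{\operatorname{Bin}(2k,\tfrac12)\ge k\}\ge\tfrac12.
\]
The incomplete beta formula for binomial tails gives $kI=2^k\beta/\binom{2k}k$.

For $\Tint$, the zeros $a_i$ and $s_i$ in Lemma~\ref{lem:exist} tend to $0$. So
$B_{\bx}$ converges coefficientwise to $I^{-1}\int_0^ts^{k-1}(1-s/2)^k\,ds$. The
quotient $B_{\bx}/\prod_{i\le k}(t-a_i)$ takes the value $Y\Tint(\bx)$ at $0$,
and it converges to the limiting polynomial divided by $t^k$. Hence
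\[
  Y\,\Tint(\bx)\to\frac1{kI}.
\]

For $\Tbin$, substituting $t=v/M$ in the numerator in~\eqref{eq:old} gives
\[
  Y\,\Tbin(\bx)\to\frac1I\int_{-1}^0(1+\varepsilon v)^{k-1}\,dv.
\]
The limit of $\Tbin/\Tint$ therefore tends to $k$ as $\varepsilon\downarrow0$.

For $\Tgaf$, let $V=E_0+\frac12\sum_{i>k}E_i$. For each $v>0$, the quantity
$Y\,\P\{\sum_{i\le k}y_iE_i\le v\}$ is at most $v^k/k!$ and converges to it. The
number $\E V^k/k!$ is the coefficient of $s^k$ in $(1-s)^{-1}(1-s/2)^{-k}$. By
dominated convergence,
\[
  Y\,\Tgaf(\bx)\to\frac{\E V^k}{k!}
  =\sum_{l=0}^k\binom{k+l-1}l2^{-l}=2^k\beta,
\]
where the last equality expresses the negative binomial distribution function as
a binomial tail. Since $\binom{2k}k\le4^k/\sqrt{\pi k}$,
\[
  \frac{\Tgaf(\bx)}{\Tint(\bx)}\to\frac{4^k\beta^2}{\binom{2k}k}
  \ge\frac{\sqrt{\pi k}}4=\sqrt{\frac{\pi n}{32}}.
\]
As $k>\sqrt{\pi k}/4$, choosing $\varepsilon$ small completes the proof. \qed

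\end{document}
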